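\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cond}{\operatorname{Cond}}
\newcommand{\dg}[1]{^{\langle #1\rangle}}
\newcommand{\ia}{\mathsf{a}}
\newcommand{\ic}{\mathsf{c}}
\newcommand{\is}{\mathsf{s}}
\newcommand{\iz}{\mathsf{t}}

\begin{document}

\title[Alternation and Reduced Products]{Quantifier Alternation in Continuous Sentences Preserved Under Reduced Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that if a continuous theory is preserved under reduced products and its axioms have $n$ blocks of quantifiers, then it is axiomatized by conditional sentences with $8(n+1)^3$ blocks. The same bound holds for Horn sentences in first order logic. Our theorem has relative and interpolation forms, which answer two questions of Goldbring and Keisler. We also show that no such bound exists for quantifier rank in continuous logic.
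\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Keisler [Ke65] and Galvin [Ga], the first order sentences preserved under reduced products are, up to equivalence, the Horn sentences. Lopes [Lo] introduced reduced products of metric structures and asked for a corresponding result. Building on [CK1966], Goldbring and Keisler supplied one: a continuous theory is preserved under reduced products exactly when it is axiomatized by \emph{conditional} sentences ([GK], Theorem 5.1). Fronteau [Fr] later recast this result in terms of truth values, and characterized the sentences that are preserved in both directions.

Two questions were left open in [GK]. Question 4.4 asks whether the theorem holds in ZFC relative to an arbitrary background theory; the proof there uses an instance of the generalized continuum hypothesis. Question 5.19 asks whether there is a conditional theory between $S$ and $T$ whenever all reduced products of models of $S$ satisfy $T$. The first order counterparts are known; see [Ga] and Section 1 of [Fr].

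There is also the matter of how complicated the conditional axioms have to be. For first order sentences with very short prefixes one has the results of McKinsey [Mc], Lyndon [Ly] and Weinstein [We] on direct products. For arbitrary prefixes the usual proof, a transfinite back-and-forth construction, gives no information.

We show that $n$ blocks of quantifiers in the given axioms call for at most $8(n+1)^3$ blocks in the conditional ones. The bound does not depend on the vocabulary, the lengths of the blocks, or the connectives. We know of no earlier bound in terms of $n$ alone, even in first order logic. More generally, Theorem \ref{t-main} says that a structure satisfying the conditional sentences of that complexity that hold in a class $K$ agrees with some reduced product of members of $K$ on all sentences with $n$ blocks. Both questions of [GK] therefore have positive answers. Blocks cannot be replaced by single quantifiers: Theorem \ref{t-rank} gives a preserved sentence with four quantifiers that has no conditional axiomatization of bounded quantifier rank. We do not determine the best bound on the number of blocks.

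Here is the idea of the proof. We run finitely many rounds of a version of Keisler's back-and-forth construction ([Ke65]; see also [GK], Lemma 4.1). In each round the factors may be duplicated, and the history of these duplications is a forest. The forest has a homogeneity property resembling that of the diagonal indiscernibles of Paris and Harrington. The main work is to show that a sufficiently tall homogeneous forest can be replaced by a product of reduced powers. For this we use Tarski's invariants of Boolean algebras, together with a multiplication of types that goes back to Feferman and Vaught [FV] and to [Ga].

Section 2 collects background, and Section 3 develops the multiplication of types. Forests are constructed in Section 4 and evaluated in Section 5. Section 6 contains the main theorem and its consequences, and Section 7 treats quantifier rank.

\section{Preliminaries}

We follow the conventions of [GK]. Fix a vocabulary $V$ with at least one predicate symbol. A \emph{structure} is a general structure, that is, a non-empty set with functions, constants and $[0,1]$-valued predicates. Metric structures are a special case. A formula is \emph{true} when its value is $0$. We use the compactness theorem, \L o\'s' theorem, and the existence of saturated elementary extensions without comment.

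For a proper filter $\cu F$ over $I$, the \emph{reduced product} $\prod_{\cu F}\cu M_i$ is the cartesian product with coordinatewise functions and with
$$P(\vec a)=\limsup_{\cu F}P^{\cu M_i}(\vec a(i))=\inf_{J\in\cu F}\sup_{i\in J}P^{\cu M_i}(\vec a(i)).$$
We suppress the customary passage to a quotient, which changes no truth values. The case $\cu F=\{I\}$ is the \emph{direct product}. Finite direct products and ultraproducts of reduced products are again reduced products, indexed by the disjoint union of the index sets.

A \emph{primitive conditional} formula has the form
$$\min(C_0(\alpha_0),C_1(1-\alpha_1),\ldots,C_j(1-\alpha_j)),$$
with the $\alpha_i$ atomic and the $C_i$ non-decreasing unary connectives. \emph{Conditional} formulas are built from these by $\max$, $\sup$ and $\inf$.

\begin{fact}[{[GK], proof of Theorem 3.9}] \label{f-preserve}
If $\theta$ is conditional, then its value at $\vec a$ in $\prod_{\cu F}\cu M_i$ is at most $\limsup_{\cu F}\theta^{\cu M_i}(\vec a(i))$.
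\end{fact}

An \emph{$n$-block} formula is a prenex formula with at most $n$ blocks of like quantifiers. A $\Pi_n$ formula has $n$ alternating blocks, possibly empty, beginning with $\sup$. Every formula counts as $\omega$-block and as $\Pi_\omega$. Up to equivalence, the conditional formulas with a given pattern of blocks are closed under $\max$ and under non-decreasing unary connectives. We write $\Cond_n(K)$ for the set of $\Pi_n$ conditional sentences true in all members of the class $K$.

By an \emph{invariant} we mean either $0$ or a triple $(r,j,\epsilon)$ with \emph{rank} $r\in\mathbb N$, \emph{count} $j\in\mathbb N\cup\{\infty\}$, and $\epsilon\in\{0,1\}$, where $(j,\epsilon)\ne(0,0)$. We give $0$ the rank $-1$. To add a family of invariants of bounded rank, keep the terms of largest rank, add their counts, and take the largest of their last coordinates. The empty sum is $0$. We write $\infty\rho$ for the sum of infinitely many copies of $\rho$, and call $\rho$ a \emph{summand} of each $\rho+\rho'$.

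\begin{fact}[{Tarski, Ershov; see [CK2012], Sections 5.5 and 6.3}] \label{f-Tarski}
The Boolean algebras of finite Tarski rank are classified up to elementary equivalence by the invariants, with $0$ corresponding to the trivial algebra. A product of two algebras has finite rank if and only if both factors do, and then its invariant is the sum of theirs. Every non-zero invariant is that of $\cu P(\mathbb N)/\cu F$ for some filter $\cu F$.
\end{fact}

Consequently, in an $\omega$-saturated algebra with invariant $\rho$, every decomposition $\rho=\rho_1+\cdots+\rho_t$ is realized by a partition of unity, and the pieces are again $\omega$-saturated. By taking an ultrapower, we may choose such an algebra of the form $\cu P(I)/\cu F$ with $I$ countable.

Put
$$\ia_r=(r,1,0),\quad \ic_r=(r,0,1),\quad \is_r=\infty\ia_r,\quad \iz_0=0,\quad \iz_{r+1}=\is_r+\ic_r.$$
The idempotent invariants are the $\is_r$, $\ic_r$ and $\iz_r$. For idempotent $\delta$ and $\kappa\in\{1,\infty\}$, define $\pi_\kappa(\delta)$ by
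$$\pi_\kappa(\is_r)=\is_r,\qquad \pi_\kappa(\ic_r)=\ic_r,\qquad \pi_1(\iz_r)=\ia_r,\qquad \pi_\infty(\iz_r)=\ic_r.$$
If $\pi=\pi_\kappa(\delta)$, then $\pi+\delta=\pi$, and each summand of $\pi$ is either $\pi$ or a summand of $\delta$.

For $\rho$ of rank $r\ge0$, let $h(\rho)=2r+2$ if $\infty\rho=\iz_{r+1}$, and $h(\rho)=2r+1$ otherwise. If $\rho$ is a non-zero summand of $\rho'$, then either $\infty\rho=\infty\rho'$ or $h(\rho)<h(\rho')$.

\section{Products of Types}

In Sections 3--5 we fix an integer $n\ge1$, tuples of variables $x_1,\ldots,x_n$ of a common length, and a non-empty finite set $\Xi$ of atomic formulas in these variables. A \emph{point} of a structure is a tuple of that length.

Let $\Theta_0=[0,1]^\Xi$, with the sup metric and with coordinatewise maximum as multiplication. Let $\Theta_{e+1}$ be the space of non-empty closed subsets of $\Theta_e$, with the Hausdorff metric and the product $AB=\{pq\colon p\in A,\ q\in B\}$. Elements of $\Theta_e$ have \emph{depth} $e$; we only consider depths $e\le n$. Each $\Theta_e$ is a compact commutative monoid in which
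\begin{equation}\label{e-lip}
\dist(pq,p'q')\le\max(\dist(p,p'),\dist(q,q')).
\end{equation}

A sequence $\vec a$ of $n-e$ points of $\cu M$ has a \emph{type} $\tp^{\cu M}(\vec a)\in\Theta_e$. For $e=0$ it lists the values at $\vec a$ of the formulas in $\Xi$. For $e>0$ it is the closure of $\{\tp^{\cu M}(\vec a,b)\colon b\text{ a point}\}$. The type of the empty sequence is denoted by $\tp(\cu M)$. The value in $\cu M$ of a sentence $Q_1x_1\cdots Q_nx_n\,\psi$, where $\psi$ is a connective applied to $\Xi$, is a continuous function of $\tp(\cu M)$. In a finite direct product, the type of a sequence is the product of the types of its coordinates.

For a positive integer $s$, starting instead from $\{0,1/s,\ldots,1\}^\Xi$ gives finite submonoids $\Theta^s_e\subseteq\Theta_e$. Rounding coordinates up, and rounding sets elementwise, moves each element of $\Theta_e$ into $\Theta_e^s$ by at most $1/s$. Each $\Theta^s_e$ satisfies an identity $p^t=p^{t+1}$. Indeed, $t=1$ works for $e=0$, and if $t$ works for $e$ then $t|\Theta^s_e|$ works for $e+1$ by the pigeonhole principle. So a product in $\Theta^s_e$ depends only on the multiplicities of its factors, counted up to $t$.

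By (\ref{e-lip}), it follows that the net of finite subproducts of any family in $\Theta_e$ converges. Its limit is denoted by $\prod_ip_i$. These products can be regrouped freely and satisfy (\ref{e-lip}) with a supremum. We write $p^\infty$ for the product of infinitely many copies of $p$, and say that $p$ \emph{absorbs} $q$ if $pq=p$.

\begin{lemma}\label{l-products}
\noindent\begin{itemize}
\item[(i)] $p$ absorbs $\prod_iq_i$ if and only if it absorbs each $q_i$.
\item[(ii)] In $\Theta_{e+1}$, $\prod_iA_i$ is the closure of $\{\prod_ip_i\colon p_i\in A_i\}$.
\item[(iii)] In $\Theta_{e+1}$, if $X$ absorbs $A$ then it absorbs $A'=\{p^\infty\colon p\in A\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): If $p$ absorbs $qq'$, then $p=pq^\infty q'^\infty$, which absorbs $q$. The converse holds by continuity.

(ii): Each $\prod_ip_i$ belongs to $\prod_iA_i$, by taking limits. For density, fix $s$, and take $t$ as above for $\Theta^s_e$. If the finite set $J$ is large enough, the rounding of each $A_i$ with $i\notin J$ occurs at least $t|\Theta_e^s|$ times within $J$. Given any choice $(p_j)_{j\in J}$, each such $A_i$ then has a member whose rounding already occurs $t$ times. So the choice extends to all indices without changing the product of the roundings.

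(iii): Since $X=XA^\infty$, it is enough that $A^\infty A'=A^\infty$. The inclusion $\subseteq$ holds because $A'\subseteq A^\infty$. For the other, use (ii) and note that a product $\prod_{j\in\mathbb N}p_j$ absorbs $p^\infty$ for each cluster point $p$ of the sequence $(p_j)$.
\end{proof}

\begin{df}
For an invariant $\rho$ we define $p^\rho$ by recursion on depth. In depth $0$, $p^0$ is the identity element and $p^\rho=p$ for $\rho\ne0$. For $A\in\Theta_{e+1}$, put
$$A\dg\rho=\{p^\rho\colon p\in A\},$$
and let $A^\rho$ be the closure of the union of the sets $A\dg{\rho_1}\cdots A\dg{\rho_t}$ over all finite decompositions $\rho=\rho_1+\cdots+\rho_t$.
\end{df}

The maps $p\mapsto p^\rho$ are $1$-Lipschitz, and $p^0$ is always the identity element.

\begin{lemma}\label{l-powers}
\noindent\begin{itemize}
\item[(i)] On $\Theta_e$, the map $p\mapsto p^\rho$ is the same for all $\rho$ of rank at least $e$.
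\item[(ii)] If $\rho=\sum_j\rho_j$, then $p^\rho=\prod_jp^{\rho_j}$ and $A\dg\rho\subseteq\prod_jA\dg{\rho_j}\subseteq A^\rho$.
\item[(iii)] If $\pi=\pi_\kappa(\delta)$, then $A^\pi=(A\dg\pi)^\kappa A^\delta$.
\item[(iv)] If $\rho\ne0$, then $\tp(\cu M)^\rho$ is the type of a reduced power of $\cu M$ over a countable set.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on depth in (i), (ii) and (iv), depth $0$ being clear.

(i): Let $\rho,\rho'$ have rank at least $e+1$. In a decomposition of $\rho$, replace one part of largest rank by $\rho'$, and each other part of rank at least $e$ by $\ia_e$. This gives a decomposition of $\rho'$ whose parts act in the same way on $\Theta_e$.

(ii): By passing to a saturated Boolean algebra, we see that two finite decompositions of an invariant have a common refinement. This gives the result for finite sums. For infinite sums it suffices to find, for each $e$ and $s$, a number $t$ such that $p^{(r,j,\epsilon)}$ is independent of $j\in[t,\infty]$ for $p\in\Theta^s_e$. If $t$ works for $e$, then $t|\Theta^s_e|$ works for $e+1$. Indeed, in forming a member of $A^\rho$ we may merge the parts applied to the same member of $A$. Then some part of rank $r$ has count at least $t$, and by adjusting the counts of such parts we can reach any total in $[t|\Theta^s_e|,\infty]$.

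(iii): The inclusion $\supseteq$ follows from (ii), since $\pi+\delta=\pi$ and $\pi_\infty(\delta)$ is idempotent. Conversely, every finite decomposition of $\pi$ has a part equal to $\pi$. After removing one such part if $\kappa=1$, or all of them if $\kappa=\infty$, only summands of $\delta$ remain. Now use $p^\pi=p^\pi p^\delta$, and also $p^\pi=(p^\pi)^\infty$ when $\kappa=\infty$.

(iv): We prove the following. Suppose $\cu P(I)/\cu F$ is $\omega$-saturated with invariant $\rho\neq0$, and $\tp^{\cu M}(\vec a(i))$ is within $\eta$ of $p$ for all $i$. Then the type of $\vec a$ in $\prod_{\cu F}\cu M$ is within $\eta$ of $p^\rho$.

Given a further point $b$ and $\eta'>\eta$, partition $I$ into finitely many sets on each of which $\tp^{\cu M}(\vec a(i),b(i))$ is within $\eta'$ of a fixed $q_j\in p$. The reduced power is the direct product of the reduced powers over the $\cu F$-positive pieces. If these have invariants $\rho_j$, the type of $(\vec a,b)$ is within $\eta'$ of $\prod_jq_j^{\rho_j}\in p^\rho$. Conversely, any decomposition of $\rho$ and any choice of $q_j\in p$ arise in this way from some partition and some $b$.
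\end{proof}

By (i), an invariant of rank greater than $n$ may always be replaced by its summand $\ia_n$.

\section{Homogeneous Forests}

The \emph{labels} of $A\in\Theta_n$ are the terms of the chains $A=p_n\ni p_{n-1}\ni\cdots\ni p_0$. Those of a given depth form a compact set, which depends continuously on $A$.

\begin{df}
A \emph{forest of height} $k\ge n$ consists of disjoint non-empty sets $I_0,\ldots,I_k$ of \emph{nodes}, surjective \emph{parent} maps $I_{l+1}\to I_l$, and an element $A_\sigma\in\Theta_n$ for each $\sigma\in I_0$. The labels of $\sigma$ and of its descendants are the labels of $A_\sigma$.

A \emph{labelling} $f$ of level $l$ and depth $e$ chooses a label $f_i$ of depth $e$ for each $i\in I_l$. We put $f_j=f_i$ for descendants $j$ of $i$; in particular $f$ induces a labelling $f^+$ of level $l+1$. When $l+e\le k$, define $\nu(f)\in\Theta_e$ as follows. If $e=0$, then $\nu(f)=\prod_{i\in I_l}f_i$. If $e>0$, then $\nu(f)$ is the closure of
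$$\{\nu(f')\colon f'\text{ has level }l+1\text{ and }f'_j\in f_j\text{ for all }j\in I_{l+1}\}.$$
The forest is \emph{homogeneous} if $\nu(f)=\nu(f^+)$ whenever both are defined. Its \emph{value} is $\nu(f)$ for the unique $f$ of level $0$ and depth $n$.
\end{df}

\begin{lemma}\label{l-finite}
Suppose $k\ge n$ and $\cu N\models\Cond_{2k+2}(K)$. For each $s$ there is a finite forest of height $k$ such that:
\begin{itemize}
\item each $A_\sigma$ is within $1/s$ of the type of a member of $K$;
\item the value is within $(n+2)/s$ of $\tp(\cu N)$;
\item $\dist(\nu(f),\nu(f^+))\le2(n+2)/s$ whenever both are defined.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $\cu N$ to be $\omega$-saturated. Define $\tp_s$ like $\tp$, but with the values of the atomic formulas rounded. It takes values in the finite sets $\Theta_e^s$ and is within $1/s$ of $\tp$. In this proof, variables stand for points.

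We gradually enlarge a finite set of variables, an assignment of them in $\cu N$, and a \emph{team}, by which we mean a class of members of $K$ equipped with assignments of these variables. We begin with no variables and the team $K$. There are $2k+2$ moves, one for each block of a $\Pi_{2k+2}$ prefix, and we maintain:
\begin{itemize}
\item[($*$)] If a conditional formula in the current variables has a prefix fitting the blocks not yet used, and is true throughout the team, then it is true in $\cu N$.
\end{itemize}
In a $\sup$ move we assign finitely many new variables in $\cu N$ as we please, and replace the team by the class of all extensions of its members. This preserves ($*$). In an $\inf$ move we assign finitely many new variables in each member of the team as we please. If finitely many formulas of the appropriate form are true throughout the new team, then ($*$) applies to the $\inf$ of their maximum. By saturation, some assignment in $\cu N$ preserves ($*$).

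Stage $l$, for $0\le l\le k$, consists of a $\sup$ move and an $\inf$ move. In the $\sup$ move we arrange that for every sequence $\vec v$ of fewer than $n$ old variables, the types $\tp^{\cu N}(\vec v,v')$ with $v'$ new are $1/s$-dense in $\tp^{\cu N}(\vec v)$. We then divide the team into finitely many \emph{cells} of level $l$, according to the values of $\tp_s$ on all sequences of at most $n$ current variables. For $l>0$, restriction sends each cell into a cell of level $l-1$, its parent.

For the $\inf$ move, consider each sequence $\vec v$ of $n-e$ current variables, and each way of choosing on every cell a chain $\tp_s(\vec v)=p_e\ni\cdots\ni p_0$. For each of these finitely many choices add $e$ variables, assigned in every member of the team so as to realize the chain chosen for its cell.

At the end, let $\Xi'$ be the finite set of all instances of formulas of $\Xi$ in our variables. Call a member $\cu M$ of the final team a \emph{survivor} if $\xi^{\cu M}<\xi^{\cu N}+1/s$ for all $\xi\in\Xi'$. For each $\alpha\in\Xi'$ there is a survivor with $\alpha^{\cu M}>\alpha^{\cu N}-1/s$. Otherwise the primitive conditional formula
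$$\min\Bigl(\alpha-\alpha^{\cu N}+1/s,\ \min_{\xi\in\Xi'}(\xi^{\cu N}+1/s-\xi)\Bigr),$$
with all entries truncated to $[0,1]$, would violate ($*$).

Let $I_k$ consist of the cells of survivors, and $I_l$ of their ancestors of level $l$. A sequence $\vec v$ of variables introduced by the end of stage $l$ \emph{represents} a labelling $f$ of level $l$ if $\tp_s(\vec v)=f_i$ throughout each cell $i\in I_l$. Every labelling is represented, and a sequence representing $f$ also represents $f^+$. So the lemma will follow once we show that
$$\dist(\tp^{\cu N}(\vec v),\nu(f))\le(e+2)/s$$
whenever $\vec v$ represents $f$ of level $l$ and depth $e$, with $l+e\le k$.

For $e=0$ this follows from the properties of survivors. Let $e>0$, and consider the labellings $f'$ in the definition of $\nu(f)$. By the $\sup$ move of stage $l+1$, each member of $\tp^{\cu N}(\vec v)$ is within $1/s$ of the type of a sequence $(\vec v,v')$ representing one of them. By the $\inf$ move, each of them is represented by some $(\vec v,v')$. The inductive hypothesis now applies.
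\end{proof}

\begin{prop}\label{p-exist}
Suppose $k\ge n$ and $\cu N\models\Cond_{2k+2}(K)$. Then $\tp(\cu N)$ is the value of a homogeneous forest of height $k$ in which each $A_\sigma$ is a limit of types of members of $K$.
\end{prop}

\begin{proof}
Fix a non-principal ultrafilter on the positive integers $s$. Take the ultraproduct of the forests of Lemma \ref{l-finite} level by level, and put $A_\sigma=\lim A_{\sigma_s}$ for $\sigma=(\sigma_s)$. We must deal with arbitrary labellings of this forest.

\emph{Claim.} Let $J$ be the ultraproduct of finite sets $J^s$. For $j\in J^s$, let $Y^s_j$ be a non-empty subset of $\Theta$, where $\Theta$ is $\Theta_e$ or $\Theta_e\times\Theta_e$. For $j=(j_s)\in J$, let $y_j$ be an ultralimit of members of the sets $Y^s_{j_s}$. Then for each $\eta>0$ and almost all $s$, there are $y_j^s\in Y_j^s$ with $\dist(\prod_Jy_j,\prod_{J^s}y^s_j)\le2\eta$.

\emph{Proof of Claim.} Choose elements $z_j$ at distance less than $\eta$ from $y_j$, in a finite submonoid satisfying $p^t=p^{t+1}$. Let $Z$ be the set of values that $z_j$ takes at least $t$ times. Choose a finite $J_0\subseteq J$ containing every $j$ with $z_j\notin Z$, and $t$ indices for each value in $Z$.

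For almost all $s$, the indices $j_s$ with $j\in J_0$ are distinct, and $Y^s_{j_s}$ has a member within $\eta$ of $z_j$. Also, for almost all $s$ every other $Y^s_j$ has a member within $\eta$ of $Z$, since counterexamples would define an element $j\in J\setminus J_0$ with $z_j\notin Z$. With these choices both products are within $\eta$ of $\prod_{J_0}z_j$. This proves the Claim.

In any forest, define $1$-Lipschitz maps $F_i$ on $\Theta_e$, for nodes $i$ of level at most $k-e$, by $F_i(p)=p$ in depth $0$ and
$$F_i(A)=\prod_{j\text{ a child of }i}\{F_j(p)\colon p\in A\}.$$
By Lemma \ref{l-products}(ii), $\nu(f)=\prod_iF_i(f_i)$. The Claim for singletons says that products commute with ultralimits. Hence $F_i=\lim F_{i_s}$ uniformly, by induction on depth, and the value of our forest is $\tp(\cu N)$. Finally, apply the Claim to the sets
$$Y^s_i=\Bigl\{\Bigl(F_i(p),\prod_{j\text{ a child of }i}F_j(p)\Bigr)\colon p\text{ a label of $i$ of depth }e\Bigr\}.$$
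It shows that each pair $(\nu(f),\nu(f^+))$ is a limit of such pairs from the finite forests, with $s\to\infty$. So $\nu(f)=\nu(f^+)$.
\end{proof}

\section{The Value of a Homogeneous Forest}

Put $L=4n(n+2)$ and $k=nL+2n$. This section is devoted to the following result.

\begin{prop}\label{p-value}
The value of a homogeneous forest of height $k$ has the form $\prod_{\sigma\in I_0}A_\sigma^{\beta(\sigma)}$, where the $\beta(\sigma)$ are non-zero invariants.
\end{prop}

Fix such a forest, and let $\Gamma_e$ be the set of labels of depth $e$ of its value. For $n\le l\le k-n$, \emph{the elements $\nu(f)$, with $f$ of level $l$ and depth $e$, form a dense subset of $\Gamma_e$}. They belong to $\Gamma_e$ because, for labellings of level $l$, $f'_i\in f_i$ for all $i$ implies $\nu(f')=\nu(f'^+)\in\nu(f)$. They are dense because those of level $n-e$ already are.

Call a function $\beta$ on $I_l$ \emph{$d$-correct} if its values are non-zero invariants of rank at most $n$, and
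\begin{equation}\label{e-correct}
\nu(f)=\prod_{i\in I_l}f_i^{\beta(i)}
\end{equation}
for all $f$ of level $l$ and depth at most $d$.

\begin{lemma}\label{l-step}
Suppose $d<n$, $n\le l$, and $l+L\le k-n$. If there is a $d$-correct function on $I_{l+L}$, then there is a $(d+1)$-correct function on $I_l$.
\end{lemma}

This implies Proposition \ref{p-value}. The constant function $\ia_0$ is $0$-correct on $I_{k-n}$, so $n$ applications of the lemma give an $n$-correct function on $I_n$. We then add its values over the descendants of each $\sigma$.

For the proof of Lemma \ref{l-step}, renumber the levels $l,\ldots,l+L$ as $0,\ldots,L$, and call the nodes of the new level $0$ \emph{roots}. Extend the given function $\beta$ on $I_L$ to these levels by letting $\beta(i)$ be the sum of its values on the children of $i$. Then (\ref{e-correct}) holds at every level. By homogeneity and Lemma \ref{l-products}(ii),
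\begin{equation}\label{e-diagonal}
\nu(f)=\prod_{j\in I_{l'}}f_j\dg{\beta(j)}
\end{equation}
whenever $f$ has level $l<l'\le L$ and depth between $1$ and $d+1$.

For $y,y'\in\Theta_e$, write $y\approx y'$ if $xy=xy'$ for all $x\in\Gamma_e$. This relation respects arbitrary products. In Lemmas \ref{l-local}--\ref{l-good} we work with the nodes below a fixed root $\sigma$, and $p,q,A$ denote labels of $\sigma$. Write $\rho\sim_e\rho'$ if $p^\rho\approx p^{\rho'}$ for all $p$ of depth at most $e$, and abbreviate $\sim_d$ to $\sim$. The relation $\sim_e$ respects sums, and $\rho\sim_e\rho+\zeta$ implies $\rho\sim_e\rho+\infty\zeta$. Since each member of $\Gamma_{e+1}$ is a subset of $\Gamma_e$,
$$\rho\sim_e\rho'\ \text{ implies }\ A\dg\rho\approx A\dg{\rho'}\ \text{ in depths }1,\ldots,e+1.$$
A \emph{path} is a sequence of nodes, each a child of the preceding one. We write $\zeta(j)$ for the sum of $\beta$ over the siblings of $j$, not including $j$.

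\begin{lemma}\label{l-local}
Let $A$ range over the labels of depths $1,\ldots,d$.
\begin{itemize}
\item[(i)] Let $J$ be a set of children of a node $i$ of level less than $L$, and let $\zeta$ be the sum of $\beta$ over its other children. Then $A^{\beta(i)}\approx A^\zeta\prod_{j\in J}A\dg{\beta(j)}$.
\item[(ii)] If $\rho\ne0$, $\delta$ is idempotent, and $A^\rho\approx(A\dg\rho)^\kappa A^\delta$ for all $A$, then $\rho\sim\pi_\kappa(\delta)$.
\item[(iii)] Let $j$ be a child of $i$ with $\beta(j)\sim\beta(i)$. If $\delta$ is idempotent, $\beta(i)+\delta\sim\beta(i)$, and $\zeta(j)+\delta\sim\delta$, then $\beta(i)\sim\pi_1(\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Let $f$ be a labelling of the level of $i$ and the depth of $A$. Put $X=\prod_{i'\ne i}f_{i'}^{\beta(i')}$, and let $g$ agree with $f$ except that $g_i=A$. By (\ref{e-diagonal}), Lemma \ref{l-powers}(ii) and (\ref{e-correct}),
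$$\nu(g)\subseteq XA^\zeta\prod_{j\in J}A\dg{\beta(j)}\subseteq XA^{\beta(i)}=\nu(g).$$
So equality holds. Multiplying by $f_i^{\beta(i)}$ replaces $X$ by $\nu(f)$, and these elements are dense in the relevant $\Gamma_e$.

(ii): Let $\pi=\pi_\kappa(\delta)$. Trivially $\rho\sim_0\pi$. If $\rho\sim_e\pi$ and $e<d$, then in depth $e+1$ we have $A^\rho\approx(A\dg\pi)^\kappa A^\delta=A^\pi$ by Lemma \ref{l-powers}(iii).

(iii): By (i), $A^{\beta(i)}\approx A^{\beta(i)}A^\delta\approx A\dg{\beta(j)}A^{\zeta(j)+\delta}\approx A\dg{\beta(i)}A^\delta$. Apply (ii).
\end{proof}

\begin{lemma}\label{l-path}
Suppose $\infty\beta$ has the constant value $\chi$ on a path $j_0,\ldots,j_t$.
\begin{itemize}
\item[(i)] If $t\ge2d$, then $\beta(j_0)\sim\chi$, or $\beta(j_m)=\beta(j_{m+1})$ for some $m$.
\item[(ii)] If $t\ge2d+1$, then $\beta(j_m)\sim\beta(j_{m+1})$ for some $m$.
\end{itemize}
\end{lemma}

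\begin{proof}
Write $\beta_m=\beta(j_m)$ and $\zeta_m=\zeta(j_m)$, and assume that consecutive $\beta_m$ are distinct. Their counts then decrease strictly, so each $\zeta_m$ with $m\geq1$ has the rank of $\chi$ and positive count. We show by induction on $e\le d$ that $t\ge2e$ implies $\beta_0\sim_e\chi$. This yields both assertions.

The case $e=0$ is trivial. If $t\ge2e+2$ and $e<d$, then $\beta_1\sim_e\chi\sim_e\beta_2$ by the inductive hypothesis. In depths $1,\ldots,e+1$, two uses of Lemma \ref{l-local}(i) give
$$A^{\beta_0}=A^{\zeta_1}A^{\beta_1}\approx A^{\zeta_1}A^{\zeta_2}A\dg{\beta_2}\approx A^{\zeta_1}A^{\zeta_2}A\dg{\beta_1}\approx A^{\beta_0}A^{\zeta_2}.$$
Therefore $\beta_0\sim_{e+1}\beta_0+\infty\zeta_2=\chi$.
\end{proof}

For $e\le d+1$, let $\cu A_e$ be the set of invariants $\rho$ such that $\nu(f)$ absorbs $f_\sigma\dg\rho$ for all $f$ of level $0$ and depths $1,\ldots,e$. Thus $\cu A_0$ contains every invariant. Each $\cu A_e$ is closed under $\sim$, and by Lemma \ref{l-products}(iii) under $\rho\mapsto\infty\rho$. A node $i$ is \emph{absorbed} if $\beta(i)\in\cu A_{d+1}$.

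\begin{lemma}\label{l-absorb}
Let $i$ have level $l$, where $1\le l<L$. In (ii) and (iii), divide the children of $i$ into two non-empty sets, on which $\beta$ has the sums $\rho$ and $\zeta$.
\begin{itemize}
\item[(i)] $\beta(i)\in\cu A_e$ if and only if $\beta(j)\in\cu A_e$ for every child $j$ of $i$.
\item[(ii)] If $\rho=\beta(i)$, then $\zeta\in\cu A_{d+1}$.
\item[(iii)] If $\rho\sim\beta(i)$, $\beta(i)\in\cu A_e$, and $e\le d$, then $\zeta\in\cu A_{e+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ have level $0$ and depth between $1$ and $d+1$. Put
$$A=f_\sigma,\qquad X=\prod_{i'\in I_l\setminus\{i\}}f_{i'}\dg{\beta(i')},\qquad Z=\prod_{j\text{ a child of }i}A\dg{\beta(j)}.$$
Using (\ref{e-diagonal}) at levels $l$ and $l+1$, and the inclusions of Lemma \ref{l-powers}(ii), we get
$$\nu(f)=XA\dg{\beta(i)}=XZ,\quad\text{and also}\quad\nu(f)=XA\dg\rho A\dg\zeta\text{ in (ii) and (iii)}.$$
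Thus $\nu(f)A\dg{\beta(i)}=\nu(f)Z$, which gives (i) by Lemma \ref{l-products}(i). Part (ii) is immediate.

For (iii), we first note that each $y\in\Gamma_{e'}$ with $e'\le e$ absorbs $w^{\beta(i)}$ for some label $w$ of $\sigma$. By density and compactness, it suffices to check this for $y=\nu(g)$ with $g$ of level $0$, taking $w=g_\sigma$. It is clear in depth $0$. In positive depth, with $X,A$ formed from $g$, equation (\ref{e-correct}) gives $\nu(g)=XA\dg{\beta(i)}=XA^{\beta(i)}$. Hence $\nu(g)A^{\beta(i)}=\nu(g)A\dg{\beta(i)}=\nu(g)$.

Now let $f$ have depth $e'+1\le e+1$, and consider $y=\xi p^\rho q^\zeta\in\nu(f)$ with $\xi\in X$ and $p,q\in A$. Choose $w$ as above. By (\ref{e-correct}), $\xi w^{\beta(i)}\in\Gamma_{e'}$. As $\rho\sim\rho+\zeta$, the element $y=\xi w^{\beta(i)}p^\rho q^\zeta$ absorbs $p^\zeta$. Therefore $y=\xi p^{\beta(i)}q^\zeta$. It follows that $\nu(f)=XA\dg{\beta(i)}A\dg\zeta=\nu(f)A\dg\zeta$.
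\end{proof}

Put $\tau=2d+1$ and $u=2\tau+1$. The next two lemmas describe the nodes that are not absorbed and those that are.

\begin{lemma}\label{l-core}
Suppose $i\in I_u$ is not absorbed. At each later level, $i$ has a descendant $i^*$ with $\beta(i^*)=\beta(i)$. Every other descendant $j$ at that level is absorbed, and $\beta(j)$ has smaller rank than $\beta(i)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l-absorb}(i), there is a path $i_1,\ldots,i_L$ of non-absorbed nodes with $i_u=i$. Write $\beta_m=\beta(i_m)$ and $\zeta_m=\zeta(i_m)$. By Lemma \ref{l-absorb}(ii), a child of $i_m$ at which the rank of $\beta$ drops is absorbed, and so are its descendants. Hence all $\beta_m$ have the same rank $r$, and it suffices to show that $\zeta_{l+1}$ has rank less than $r$ whenever $u\le l<L$. Suppose that it has rank $r$ for some such $l$.

The function $\infty\beta$ changes at most once along the path. So Lemma \ref{l-path}(ii) gives $m$ with $1\le m<u$ and $\beta_m\sim\beta_{m+1}$. We will show that $\beta_m\in\cu A_e$ implies $\beta_m\in\cu A_{e+1}$ for $e\le d$. Then $i_m$ is absorbed, a contradiction.

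\emph{Case 1: $\zeta_{m+1}$ has rank $r$.} Let $\delta=\infty\zeta_{m+1}$. Then $\beta_m\sim\beta_m+\delta$, and $\beta_m\sim\pi_1(\delta)$ by Lemma \ref{l-local}(iii). If $\delta=\iz_{r+1}$ then $\beta_m+\delta=\delta$, and otherwise $\pi_1(\delta)=\delta$. Either way $\beta_m\sim\delta$. If $\beta_m\in\cu A_e$, then $\zeta_{m+1}\in\cu A_{e+1}$ by Lemma \ref{l-absorb}(iii). So $\delta$ and $\beta_m$ belong to $\cu A_{e+1}$.

\emph{Case 2: $\zeta_{m+1}$ has rank less than $r$.} Lemma \ref{l-local}(iii) with $\delta=\iz_r$ gives $\beta_m\sim\ia_r$. But $\beta_m\ne\ia_r$, since $\beta_{l+1}+\zeta_{l+1}$ is a summand of $\beta_m$. If $\ic_r$ is a summand of $\beta_m$, then $\ia_r\sim\ia_r+\ic_r$, so $A^{\ia_r}\approx A\dg{\ia_r}A^{\ic_r}$. Otherwise $\beta_m$ has count at least $2$, so $\ia_r\sim\is_r$ and $A^{\ia_r}\approx(A\dg{\ia_r})^\infty A^{\iz_r}$. In both situations Lemma \ref{l-local}(ii) gives $\ia_r\sim\ic_r$. Thus all invariants of rank $r$ are $\sim$-equivalent.

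Now if $\beta_m\in\cu A_e$, then $\beta_l\in\cu A_e$. Lemma \ref{l-absorb}(iii) at $i_l$, with $\rho=\zeta_{l+1}$, gives $\beta_{l+1}\in\cu A_{e+1}$. Hence $\beta_m\in\cu A_{e+1}$.
\end{proof}

Let $\cu W$ be the set of $\rho$ such that $\nu(f)f_\sigma\dg\rho\subseteq\nu(f)$ for all $f$ of level $0$ and depths $1,\ldots,d+1$. It contains $\cu A_{d+1}$ and is closed under $\sim$ and under sums. Let $\cu G$ be the set of invariants all of whose summands belong to $\cu W$. For the same labellings $f$,
\begin{equation}\label{e-good}
\nu(f)f_\sigma^\gamma\subseteq\nu(f)\qquad\text{for all }\gamma\in\cu G.
\end{equation}
An invariant belongs to $\cu G$ as soon as its summands of the forms $\ia_r,\ic_r$ belong to $\cu W$. Therefore $\cu G$ is closed under sums. Also, if $\delta\in\cu G$ is idempotent and $\pi_\kappa(\delta)\in\cu W$, then $\pi_\kappa(\delta)\in\cu G$.

Call a node $j$ \emph{good} if $\beta(j)\sim\gamma_j$ for some $\gamma_j\in\cu G$, and \emph{bad} otherwise. By Lemma \ref{l-powers}(i), we can and do choose $\gamma_j$ of rank at most $n$.

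\begin{lemma}\label{l-good}
Every absorbed node $j$ with level between $1$ and $L-\tau h(\beta(j))$ is good.
\end{lemma}

\begin{proof}
We use induction on $h(\beta(j))$. Suppose $j$ is bad, and put $\chi=\infty\beta(j)$. All descendants of $j$ are absorbed. So by induction, $\infty\beta=\chi$ at every bad descendant in the next $\tau$ levels. Since $\cu G$ is closed under sums, each bad node of level less than $L$ has a bad child.

Suppose first that $\beta(j')\sim\chi$ for all bad children $j'$ of $j$. Then $\beta(j)\sim\chi$. Let $\gamma$ be the sum of the $\gamma_{j'}$ over the good children. Apply Lemma \ref{l-local}(i) to the set of bad children, and raise the result to the power $\infty$. This gives $A^\chi\approx(A\dg\chi)^\infty A^{\infty\gamma}$. Hence $\beta(j)\sim\pi_\infty(\infty\gamma)$. This invariant belongs to $\cu W$, and so to $\cu G$, a contradiction.

Otherwise there is a path $j,j_1,\ldots,j_\tau$ of bad nodes with $\beta(j_1)\not\sim\chi$. In particular $\beta(j_1)$ has finite positive count. By Lemma \ref{l-path}(i), $\beta(j_m)=\beta(j_{m+1})$ for some $m\ge1$. Since the count of this invariant is finite and positive, the siblings of $j_{m+1}$ contribute nothing to it. They therefore have $\infty\beta\ne\chi$, and are good. So $\zeta(j_{m+1})\sim\gamma$ for some $\gamma\in\cu G$. Lemma \ref{l-local}(iii) gives $\beta(j_m)\sim\pi_1(\infty\gamma)$. As before, this makes $j_m$ good, a contradiction.
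\end{proof}

\begin{proof}[Proof of Lemma \ref{l-step}]
Let $v=u+2n+2$. Since $\tau\le2n-1$, we have $v+1+(2n+2)\tau\le L$. So all absorbed nodes of levels $1,\ldots,v+1$ are good. We now consider all roots together; at each node, $\sim$, $\cu A_e$ and $\cu G$ refer to its root.

Let $C_0$ be the set of non-absorbed nodes of level $u$. Let $C_1$ be the set of nodes of level $v$ whose ancestor at level $u$ is absorbed. Then $C=C_0\cup C_1$ meets every branch exactly once. For $i\in C$, let $J(i)$ be the set of absorbed descendants of $i$ at level $v+1$. We choose an idempotent $\delta_i\in\cu G$ having every $\gamma_j$ with $j\in J(i)$ as a summand, and put $\lambda_i=\pi_1(\delta_i)$.

For $i\in C_0$, let $\delta_i=\infty\sum_{j\in J(i)}\gamma_j$. By Lemma \ref{l-core}, $\delta_i$ is $\sim$-equivalent to an invariant of smaller rank than $\beta(i)$. Hence, in depths $e\le d$,
\begin{equation}\label{e-core}
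\text{if $i\in C_0$ and $y\in\Gamma_e$ is a multiple of $p^{\beta(i)}$, then $y$ absorbs $p^{\delta_i}$,}
\end{equation}
where $p$ is any label of $i$.

For $i\in C_1$, the path to $i$ from level $u$ has $2n+3$ nodes, and $1\le h\le2n+2$ on their invariants. So it has consecutive nodes $i',i''$ with $\infty\beta(i')=\infty\beta(i'')=\chi$. Let $\delta_i=\infty(\gamma_{i'}+\sum_{j\in J(i)}\gamma_j)$, so that $\delta_i\sim\chi$. For $x\in\Gamma_e$ and $1\le e\le d$, the element $xA^\chi$ absorbs $A^{\beta(i')}$. By Lemmas \ref{l-local}(i) and \ref{l-products}, it absorbs $A\dg{\beta(i'')}$, and then $A\dg\chi$. Thus $A^\chi\approx A\dg\chi A^{\delta_i}$, and $\chi\sim\lambda_i$. Since $i'$ is absorbed, we obtain
\begin{equation}\label{e-ghost}
\lambda_i\in\cu A_{d+1}\quad\text{and}\quad\beta(i)+\lambda_i\sim\lambda_i\qquad\text{for }i\in C_1.
\end{equation}

A choice $f$ of labels of a common depth for the nodes of $C$ induces a labelling of level $v$, so $\nu(f)$ makes sense. Put $H(f)=\prod_{i\in C}f_i^{\lambda_i}$. We show by induction that in depths $e\le d$,
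\begin{equation}\label{e-H}
H(f)=\nu(f)\prod_{i\in C_1}f_i^{\lambda_i}.
\end{equation}
This is clear in depth $0$. Assume it in depth $e\le d$, and let $f$ have depth $e+1$. Put
\begin{align*}
P&=\prod_{i\in C}f_i\dg{\lambda_i},& D&=\prod_{i\in C}f_i^{\delta_i},\\
Z&=\prod_{i\in C}\prod_{j\in J(i)}f_i\dg{\beta(j)},& Z'&=\prod_{i\in C}\prod_{j\in J(i)}f_i\dg{\gamma_j}.
\end{align*}
By Lemma \ref{l-powers}(iii), $H(f)=PD$. By (\ref{e-diagonal}) at level $v+1$ and Lemma \ref{l-core},
\begin{equation}\label{e-split}
\nu(f)=Z\prod_{i\in C_0}f_i\dg{\beta(i)}.
\end{equation}
The inductive hypothesis shows that every member of $P$ is a multiple of a member of $\Gamma_e$, so that $PZ=PZ'$. Together with (\ref{e-correct}), it also gives
$$P=\prod_{i\in C_0}f_i\dg{\beta(i)}\prod_{i\in C_1}f_i\dg{\beta(i)+\lambda_i}.$$
For $j\in J(i)$ we have $\lambda_i+\gamma_j=\lambda_i$ and $\delta_i+\gamma_j=\delta_i$. Therefore $P\subseteq PZ'$ and $Z'D\subseteq D$, and hence $PD=PZ'D=PZD$. Using (\ref{e-split}) and then (\ref{e-ghost}), we conclude that
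\begin{equation}\label{e-last}
H(f)=\nu(f)D\prod_{i\in C_1}f_i\dg{\beta(i)+\lambda_i}=\nu(f)D\prod_{i\in C_1}f_i\dg{\lambda_i}.
\end{equation}
If $e+1\le d$, then by (\ref{e-correct}) and (\ref{e-core}), $\nu(f)$ absorbs the factors of $D$ indexed by $C_0$. This proves (\ref{e-H}). We have also proved (\ref{e-last}) in all depths $1,\ldots,d+1$.

Finally, let $f$ come from a labelling of level $0$, with depth between $1$ and $d+1$. By (\ref{e-ghost}), $\nu(f)$ absorbs $\prod_{i\in C_1}f_i\dg{\lambda_i}$. So (\ref{e-last}) and (\ref{e-good}) give $H(f)=\nu(f)D\subseteq\nu(f)$. By the same absorption and (\ref{e-split}), a dense set of members of $\nu(f)$ have the form
$$y=z\prod_{i\in C_0}p_i^{\beta(i)}\prod_{i\in C_1}p_i^{\lambda_i},\qquad z\in Z,\quad p_i\in f_i.$$
By (\ref{e-core}) and $\lambda_i+\delta_i=\lambda_i$, such a $y$ absorbs $\prod_{i\in C}p_i^{\delta_i}\in D$. Thus $\nu(f)\subseteq\nu(f)D$, and $H(f)=\nu(f)$.

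Assign to each root the sum of the $\lambda_i$ over its descendants in $C$, replacing the sum by $\ia_n$ if its rank exceeds $n$. This function is $(d+1)$-correct.
\end{proof}

\section{The Preservation Theorem}

Put $b(n)=8(n+1)^3$ for finite $n\ge1$, and $b(\omega)=\omega$.

\begin{thm}\label{t-main}
Let $1\le n\le\omega$, let $K$ be a class of structures, and suppose $\cu N\models\Cond_{b(n)}(K)$. Then there is a reduced product $\cu R$ of members of $K$, over an index set of cardinality at most $|V|+\aleph_0$, such that $\varphi^{\cu R}=\varphi^{\cu N}$ for every $n$-block sentence $\varphi$.
\end{thm}

\begin{proof}
First let $n$ be finite, and let $\Phi$ be a finite set of $n$-block sentences. After renaming variables and adding dummy ones, we can choose the data of Section 3 so that the value of each member of $\Phi$ is a continuous function of the type. For the height $k$ of Section 5,
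$$2k+2=8n^3+16n^2+4n+2\le b(n).$$
By Propositions \ref{p-exist} and \ref{p-value}, $\tp(\cu N)=\prod_\sigma A_\sigma^{\beta(\sigma)}$, where each $A_\sigma$ is a limit of types of members of $K$. Pass to a large finite subproduct, approximate the $A_\sigma$, and apply Lemma \ref{l-powers}(iv). For each $s$, this gives a reduced product $\cu R_{\Phi,s}$ of members of $K$, over a countable set, that agrees with $\cu N$ on $\Phi$ to within $1/s$. If $n=\omega$, the same argument applies to every finite set $\Phi$ of prenex sentences.

In either case there is a set of at most $|V|+\aleph_0$ prenex $n$-block sentences that is uniformly dense among all $n$-block sentences ([BBHU], Section 6; the arguments there do not use the metric). Direct the pairs $(\Phi,s)$, with $\Phi$ a finite subset of this set, by inclusion and size. Let $\cu R$ be the ultraproduct of the $\cu R_{\Phi,s}$ modulo an ultrafilter containing all tails.
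\end{proof}

The next corollary answers Question 5.19 of [GK] when $n=\omega$. For finite $n$ and $S=T$, it sharpens Theorem 5.1 of [GK].

\begin{cor}\label{c-interpolate}
Let $S$ be any theory and $T$ a set of $n$-block sentences, where $1\le n\le\omega$. The following are equivalent.
\begin{itemize}
\item[(i)] All reduced products of models of $S$ are models of $T$.
\item[(ii)] There is a set $U$ of $\Pi_{b(n)}$ conditional sentences with $S\models U$ and $U\models T$.
\end{itemize}
\end{cor}

\begin{proof}
Fact \ref{f-preserve} gives (ii) $\Rightarrow$ (i). For the converse, let $K$ be the class of models of $S$, take $U=\Cond_{b(n)}(K)$, and apply Theorem \ref{t-main}.
\end{proof}

\begin{cor}\label{c-relative}
Let $S,T$ be sets of $n$-block sentences, where $1\le n\le\omega$. The following are equivalent.
\begin{itemize}
\item[(i)] Every reduced product of models of $S\cup T$ that satisfies $S$ satisfies $T$.
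\item[(ii)] $S\cup T$ is equivalent to $S\cup U$ for a set $U$ of $\Pi_{b(n)}$ conditional sentences.
\end{itemize}
This remains true if only metric structures of a given signature are considered.
\end{cor}

\begin{proof}
Again (ii) $\Rightarrow$ (i) follows from Fact \ref{f-preserve}. Assume (i). Let $K$ be the class of (metric) models of $S\cup T$, and let $U=\Cond_{b(n)}(K)$. If $\cu N\models S\cup U$, then the reduced product given by Theorem \ref{t-main} satisfies $S$, and hence $T$. So $\cu N\models T$. In the metric case we use that reduced products of metric structures are metric structures [Lo].
\end{proof}

The members of $U$ can be taken to be restricted in the sense of [GK]. To see this, approximate the connectives in $\theta\in U$ to within $2^{-s}$ by non-decreasing restricted ones, obtaining $\theta_s$, and replace $\theta$ by the conditions $\theta_s\le2^{-s}$. So the case $n=\omega$ of Corollary \ref{c-relative} answers Question 4.4 of [GK].

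\begin{cor}
A first order sentence with $n\geq1$ blocks of quantifiers that is preserved under reduced products is equivalent to a Horn sentence with at most $8(n+1)^3$ blocks.
\end{cor}

\begin{proof}
Regard first order structures as $\{0,1\}$-valued structures, with equality as a predicate. On these, a conditional sentence defines the same class as a Horn sentence with the corresponding prefix. By Theorem \ref{t-main}, the given sentence follows from its $\Pi_{b(n)}$ Horn consequences. By compactness it follows from a finite conjunction of them, which is again equivalent to a $\Pi_{b(n)}$ Horn sentence.
\end{proof}

The original prefix cannot always be kept. The $\exists\forall$ sentence ``there are not exactly three elements'' is preserved under reduced products. But an $\exists\forall$ Horn sentence true in a two-element set $M$ holds in $M^2$ with diagonal witnesses, and therefore holds in a three-element subset. We have not settled how large the loss must be.

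\begin{question}
What is the least possible function $b(n)$ in Theorem \ref{t-main}? Is it linear?
\end{question}

\section{Quantifier Rank}

We finish by showing that the lengths of the blocks cannot be controlled. Let $P$ be a unary and $E$ a binary predicate symbol. The connective $\Lambda(a,b)=\max(0,\min(b-a,a-b/2))$ is positive exactly when $a<b<2a$. Put
\begin{align*}
\varphi_0(x)&=\sup_z\min(1-E(x,z),P(z)),\\
\varphi_1(y)&=\sup_{z,z'}\min\bigl(1-E(y,z),1-E(y,z'),\Lambda(P(z),P(z'))\bigr),\\
\varphi&=\inf_{x,y}\max(\varphi_0(x),\varphi_1(y),1-P(y)).
\end{align*}
Then $\varphi$ is equivalent to a sentence with prefix $\inf_{x,y}\sup_{z,z'}$.

\begin{thm}\label{t-rank}
The sentence $\varphi$ is preserved under reduced products. No set of conditional sentences of bounded quantifier rank has the same models as $\varphi$, even among finite structures with the discrete metric.
\end{thm}

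\begin{proof}
Let $\cu M_i\models\varphi$ for $i\in I$, let $\cu F$ be a proper filter over $I$, and let $0<\eta<1$. Choose $x_i,y_i$ witnessing $\varphi<\eta$ in $\cu M_i$. Then $\Lambda<\eta$ on all pairs from
$$S_i=\{0\}\cup\{P(z)\colon E(y_i,z)<1-\eta\}.$$
There is an $\cu F$-positive set $J$ on which all the $S_i$ are within Hausdorff distance $\eta$ of one of them, say $S$. Let $x(i)=x_i$. Let $y(i)=y_i$ for $i\in J$, and $y(i)=x_i$ otherwise. In the reduced product, $\varphi_0(x)\le\eta$ and $P(y)\ge1-\eta$. If $E(y,z)<1-\eta$, then $P(z(i))$ has distance at most $\eta$ from $S$ for $\cu F$-almost all $i$, and so does $P(z)$. Hence $\varphi_1(y)\le3\eta$. This proves the first assertion.

For the second, fix $q\ge1$, and let $m$ be large. Let $G$ consist of $0$, $1$, and the pairs $4^{-j},\frac32 4^{-j}$ for $1\le j\le m$. Call a set \emph{sparse} if $\Lambda$ vanishes on its pairs. Let $\cu H$ be the family of the $2^m$ subsets of $G$ that contain $0$, $1$, and exactly one member of each of the $m$ pairs. These sets are sparse, but the union of two distinct ones is not. Let $\cu S$ consist of $\{0\}$ and all non-sparse subsets of $G$ that contain $0$.

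In the structures we now define, $E$ is $0$ within the classes of an equivalence relation and $1$ between them. The \emph{spectrum} of a class, or of any of its elements, is the set of values of $P$ on the class. Each such value is taken $q$ times on the class. Let $\cu N$ have $q$ classes with spectrum $S$ for each $S\in\cu S$. For $H\in\cu H$, let $\cu M_H$ be $\cu N$ with one more class, having spectrum $H$. Then $\cu M_H\models\varphi$ and $\cu N\not\models\varphi$. It suffices to show that a conditional sentence of rank at most $q$ that is true in every $\cu M_H$ is true in $\cu N$.

The \emph{properties} of a tuple $\vec a$ of length at most $q$ are the statements
$$a_i\ne a_j,\quad E(a_i,a_j)=1,\quad P(a_i)\ge g,\quad g\text{ is in the spectrum of }a_i,\quad a_i\notin N,$$
where $g\in G$. There are at most $F=2q^2+2q|G|+q$ of them. Put $k_t=2(F+1)^{q-t}$, and choose $m$ so that $2^m\ge k_0$. A \emph{position} of length $t\le q$ consists of a set $J\subseteq\cu H$ with $|J|\ge k_t$, a $t$-tuple $\vec a_H$ in $\cu M_H$ for each $H\in J$, and a $t$-tuple $\vec b$ in $\cu N$, such that:
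\begin{itemize}
\item each property holds for none of the $\vec a_H$, or for at least $k_t$ of them;
\item a property of the first four kinds holds for $\vec b$ exactly when it holds for some $\vec a_H$.
\end{itemize}
Since every spectrum contains $0$, the second condition says that $\vec b$ has the same properties of these kinds as the tuple $(\vec a_H)_{H\in J}$ in the direct product. There is a position of length $0$ with $J=\cu H$. A position of length $t<q$ can be extended in the following two ways.

First, suppose an element $a_H$ is given for each $H\in J$. As long as some property of $(\vec a_H,a_H)$ holds for a positive number less than $k_{t+1}$ of the remaining $H$, delete those $H$. At most $Fk_{t+1}=k_t-k_{t+1}$ indices are deleted, so no property of the old tuples disappears. The spectrum of $(a_H)$ in the remaining product is the union of the spectra of its coordinates. It belongs to $\cu S$, because either none or at least two of the $a_H$ lie outside $N$. So $\cu N$ has an element $b$ completing a position of length $t+1$.

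Second, suppose $b\in N$ is given. We keep $J$. If $b=b_i$, take $a_H=a_{H,i}$. If $b$ is a new element in the class of $b_i$, take a new element $a_H$ in the class of $a_{H,i}$, with $P(a_H)=P(b)$ if possible and $P(a_H)=0$ otherwise. If $b$ is in a new class, take $a_H\in N$ in a class missing $\vec a_H$, with the same spectrum and value of $P$ as $b$. In each case we obtain a position of length $t+1$.

It follows by induction on $\theta$ that, in a position of length $t$, a conditional formula $\theta$ of rank at most $q-t$ that is true of every $\vec a_H$ is true of $\vec b$. For primitive formulas use Fact \ref{f-preserve} in the direct product. The case of $\max$ is trivial. Since the structures are finite, the two extensions handle $\inf$ and $\sup$, respectively. Taking $t=0$ completes the proof.
\end{proof}

The only feature of primitive conditional formulas used here is that their truth is preserved under finite direct products. So $\varphi$ would not be axiomatized by a single conditional sentence even if all quantifier-free formulas with this property were admitted as primitive.

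\section*{References}

[BBHU] I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov. Model Theory for Metric Structures. London Math. Society Lecture Note Series 350 (2008), 315--427.

[CK1966] C. C. Chang and H. J. Keisler. Continuous Model Theory. Princeton, 1966.

[CK2012] C. C. Chang and H. J. Keisler. Model Theory, third edition. Dover, 2012.

[FV] S. Feferman and R. L. Vaught. The First Order Properties of Products of Algebraic Systems. Fund. Math. 47 (1959), 57--103.

[Fr] I. Fronteau. Preservation under Reduced Products in Continuous Logic. arXiv:2405.12720.

[Ga] F. Galvin. Horn Sentences. Annals of Mathematical Logic 1 (1970), 389--422.

[GK] I. Goldbring and H. J. Keisler. Continuous Sentences Preserved Under Reduced Products. Journal of Symbolic Logic 87 (2022). Numbering follows arXiv:1905.10673.

[Ke65] H. J. Keisler. Reduced Products and Horn Classes. Trans. Amer. Math. Soc. 117 (1965), 307--328.

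[Lo] V. C. Lopes. Reduced Products and Sheaves of Metric Structures. Math. Log. Quart. 59 (2013), 219--229.

[Ly] R. C. Lyndon. Existential Horn Sentences. Proc. Amer. Math. Soc. 10 (1959), 994--998.

[Mc] J. C. C. McKinsey. The Decision Problem for Some Classes of Sentences Without Quantifiers. Journal of Symbolic Logic 8 (1943), 61--76.

[We] J. M. Weinstein. First Order Properties Preserved by Direct Product. Ph.D. thesis, University of Wisconsin, 1965.

\end{document}
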